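\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\{0,1\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ps}{\mathrm{ps}^{\mathrm{cc}}}
\newcommand{\rz}{R_0^{\mathrm{dt}}}
\newcommand{\ddt}{D^{\mathrm{dt}}}
\newcommand{\npb}{N^{\mathsf{BPP}}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\free}{\mathrm{free}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\Rall}{R_{\mathrm{all}}}

\title{Lifting for Pseudodeterministic Protocols}
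\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A randomized protocol is pseudodeterministic if, on every input, it returns one particular valid answer with high probability. Polynomial lower bounds on such protocols were recently proved for a few specific composed problems $\cS\circ g^n$, and it was left open to prove a lifting theorem that covers every outer problem~$\cS$.

We prove such a theorem, with a polynomial loss and with zero-error query complexity on the query side. Let $g$ have discrepancy $2^{-\Delta}$, where $\Delta\ge c\log n$. If $\cS\circ g^n$ has a pseudodeterministic protocol with $q\Delta$ bits of communication, for some $q\ge1$, then $\cS$ has a zero-error decision tree with $O(q^3\log^2 n)$ queries. The same method gives a lifting theorem for $\mathsf{NP}^{\mathsf{BPP}}$ that is tight up to a polynomial.
\end{abstract}

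\section{Introduction}

When a problem has several valid answers, two runs of a randomized algorithm on the same input may disagree. An algorithm is called \emph{pseudodeterministic} if this rarely happens: every input has a canonical valid answer, which is returned with probability at least~$2/3$. The notion is due to Gat and Goldwasser~\cite{GG11}, and independently to Huynh and Nordstr\"om~\cite{HN12}, who used it in proof complexity. It is already interesting for partial Boolean functions, where it asks for the easiest total function that extends the given one.

Lifting theorems are a general source of communication lower bounds. Let $\cS$ be a search problem on $\B^n$ and let $g:\Lambda\times\Lambda\to\B$. In the composed problem $\cS\circ g^n$, Alice holds $x\in\Lambda^n$, Bob holds $y\in\Lambda^n$, and they must find a valid answer for the string
\[
g^n(x,y)=\bigl(g(x_1,y_1),\ldots,g(x_n,y_n)\bigr).
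\]
A lifting theorem converts any efficient protocol for $\cS\circ g^n$ into an efficient decision tree for~$\cS$. Such theorems are known for deterministic~\cite{RM99}, nondeterministic~\cite{GLMWZ16} and randomized~\cite{GPW17} protocols. The deterministic and randomized ones hold for every inner function of inverse-polynomial discrepancy~\cite{CFKMP21,MM22}, and we work in the same generality.

\begin{definition}
The \emph{discrepancy} of $g$ is
\[
\disc(g)=\max_{U,V\subseteq\Lambda}\ \frac1{|\Lambda|^2}\Bigl|\sum_{u\in U,\,v\in V}(-1)^{g(u,v)}\Bigr|,
\]
and we write $\Delta(g)=\log(1/\disc(g))$.
\end{definition}

For example, the inner product function $\mathrm{IP}$ on $b$-bit strings has $\Delta(\mathrm{IP})=\Theta(b)$. We denote by $\ps(\cS\circ g^n)$ the least cost of a pseudodeterministic protocol for $\cS\circ g^n$. Equivalently, it is the least randomized communication complexity of a total function $F$ that satisfies $F(x,y)\in\cS(g^n(x,y))$ for all $x,y$.

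\paragraph{Previous work.}
For decision trees, pseudodeterministic and deterministic complexity are polynomially related~\cite{GGR13}, and both can be exponentially larger than randomized complexity even when answers are easy to verify~\cite{GIPS21}. Lower bounds are much harder to obtain in models that can test equality. Gavinsky~\cite{Gav25} proved an $\Omega(\sqrt n)$ lower bound on pseudodeterministic parity decision trees for $\mathrm{GapMaj}$, the problem of distinguishing Hamming weight at most $n/3$ from weight at least~$2n/3$. Blondal et al.~\cite{BHHLT25} proved a communication lower bound of $\Omega(\log\log n)$ for gap Hamming distance.

The first explicit polynomial separation for two-way protocols is due to G\"o\"os, Harms, Riazanov, Sofronova, Sokolov and Yuan~\cite{GHRSSY26}. They extended Gavinsky's argument to show that $\ps(\mathrm{GapMaj}\circ\mathrm{IP}^n)=\Omega(\sqrt n\log n)$ for blocks of logarithmic length. Watson~\cite{Wat26} simplified the proof, obtained an exponential separation in which the randomized protocol has zero-sided error, and generalized the technique to separate $\mathsf{MA}$ from $\mathsf{NP}^{\mathsf{BPP}}$.

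\paragraph{The question of \cite{GHRSSY26}.}
Each of the last two works lifts a particular query argument for a particular outer function. G\"o\"os et al.\ state that it is open to prove a general lifting theorem for pseudodeterministic complexity, and they identify the obstacle. The function $F$ computed by the protocol may take different values on two inputs with the same string $g^n(x,y)$. Hence $F$ need not be a composed function, and the randomized lifting theorem does not turn it into a total function on~$\B^n$.

\paragraph{Our result.}
We prove a lifting theorem that applies to every search problem and every partial function. Let $\rz(\cS)$ be the least depth of a randomized decision tree that never gives an invalid answer and that, on \emph{every} $z\in\B^n$, gives an answer with probability at least~$1/2$.

\begin{theorem}[Main theorem]\label{thm:main}
There is a constant $c$ with the following property. For every search problem $\cS$ on $\B^n$ and every $g$ with $\Delta(g)\ge c\log n$,
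\[
\rz(\cS)=O\left(\left(1+\frac{\ps(\cS\circ g^n)}{\Delta(g)}\right)^{3}\log^2 n\right).
\]
\end{theorem}

In particular, if $\cS\circ g^n$ has an efficient pseudodeterministic protocol, then every input of $\cS$ has a short certificate. For a partial function this includes the inputs outside the promise. A pseudodeterministic lower bound therefore follows from a single input that has no short certificate. Here are two examples, both with constant randomized query complexity.
\begin{itemize}
\item Split the input into two halves. Promise that one half is all zeros and the other has at least half of its bits equal to one, and ask which is which. On the promise this can be solved without error in $O(1)$ expected queries, yet every certificate for $0^n$ has size~$\Omega(n)$. This gives a separation of the kind proved in~\cite{Wat26}.
\item Distinguish $0^n$ from the nonzero words of a linear code of dimension and distance~$\Omega(n)$. A certificate for $0^n$ is at least as long as the dimension. Unlike $\mathrm{GapMaj}$, this function has a promise that consists of isolated points.
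\end{itemize}
In both cases Theorem~\ref{thm:main} gives $\ps(\cS\circ g^n)=\Omega\bigl(\Delta(g)\cdot(n/\log^2n)^{1/3}\bigr)$.

For some natural classes of problems we even obtain a deterministic decision tree. Our proof also recovers the bound of~\cite{GHRSSY26}, for every inner function of small enough discrepancy. Let $\ddt$ denote deterministic query complexity.

\begin{corollary}\label{cor:classes}
Let $\Delta(g)\ge c\log n$ and $q=1+\ps(\cS\circ g^n)/\Delta(g)$.
\begin{enumerate}
\item If $\cS(z)$ depends only on the Hamming weight of $z$, then $\ddt(\cS)=O(q^3\log^2n)$.
\item If $\cS$ is a partial Boolean function with $s\ge1$ zero-inputs, then $\ddt(\cS)=O(q^3\log^2n\cdot\log(2s))$.
\item If $\cS=\mathrm{GapMaj}$, then $q=\Omega(\sqrt n)$.
\end{enumerate}
\end{corollary}

\paragraph{Nondeterministic protocols with randomized verifiers.}
For a partial function $f$, let $\npb(f\circ g^n)$ be the least $N$ for which there are at most $2^N$ subsets of $\Lambda^n\times\Lambda^n$ with two properties. First, their union contains all the $1$-inputs and none of the $0$-inputs. Second, membership in each of them can be decided with $N$ bits of communication and error at most $1/3$ on every input. Up to polynomial factors, this is the cost of a nondeterministic protocol that may call total functions of small randomized complexity, which is the class $\mathsf{NP}^{\mathsf{BPP}}$. Let $C_1(f)$ denote the $1$-certificate complexity of~$f$.

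\begin{theorem}\label{thm:npbpp}
Let $f$ be a partial Boolean function on $\B^n$, let $\Delta(g)\ge c\log n$, and put $q=1+\npb(f\circ g^n)/\Delta(g)$. Then
\[
C_1(f)=O\bigl(q^3\log^2n+q^2\Delta(g)\bigr).
\]
\end{theorem}

For $\mathrm{IP}$ on $\Theta(\log n)$ bits, guessing a certificate gives $\npb(f\circ\mathrm{IP}^n)=O(C_1(f)\log n)$. Thus Theorem~\ref{thm:npbpp} determines the $\mathsf{NP}^{\mathsf{BPP}}$ complexity of every such composed function up to a polynomial and factors of $\log n$.

\begin{remark}
The exponent $3$ in Theorem~\ref{thm:main} cannot be replaced by a number below~$2$. There are total functions $f$ with $\rz(f)=\widetilde\Omega(n)$ and bounded-error query complexity $\widetilde O(\sqrt n)$~\cite{ABBLSS17}, and a bounded-error protocol for a total function is pseudodeterministic.
\end{remark}

\begin{remark}
The most literal form of a lifting theorem would have pseudodeterministic query complexity on the query side, and no polynomial loss. We do not prove that statement. Corollary~\ref{cor:classes} gives it, up to a polynomial, for symmetric problems and for partial functions with few zero-inputs. In general, $\rz(\cS)$ can be much smaller than the pseudodeterministic query complexity~\cite{GIPS21}. For this reason our results do not decide the conjecture of~\cite{GHRSSY26} on total $\mathsf{NP}$ search problems.
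\end{remark}

\subsection{Our techniques}

Call $(g^n)^{-1}(z)$ the \emph{fiber} of $z$. Fix a total function $F$ that solves $\cS\circ g^n$ and has a randomized protocol of cost about $q\Delta(g)$.

\paragraph{The argument for decision trees.}
Our starting point is the proof of Midrij\=anis~\cite{Mid05} that a bounded-error tree of depth $q$ for a total function can be made zero-error. Reduce the error to $n^{-O(q)}$ and run the tree on~$z$. Suppose that the queried bits are not a certificate. Then some $z'$ agrees with $z$ on these bits and has a different value. Since the sensitivity of the function is $O(q)$~\cite{Nis91}, such a $z'$ exists within distance $O(q)$ of~$z$. The tree takes the same path on $z$ and on $z'$, so it errs on one of them. A union bound over the Hamming ball around $z$ shows that this is unlikely.

The step that fails for protocols is the one that brings $z'$ close to~$z$. Small communication does not imply small sensitivity, and $F$ may depend on a hash of the entire input.

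\paragraph{Our contribution.}
Our main lemma replaces this step. Let $R$ be a rectangle that fixes some coordinates and is pseudorandom on the others, and let $z$ and $z'$ agree with the fixed coordinates. Suppose that $F$ avoids the answer $o$ on the fiber of~$z'$. The lemma says that $F$ also avoids $o$ on a $2^{-O(q\log n)}$ fraction of~$R$, measured on the fibers of the strings within distance $O(q^2\log n)$ of~$z$.

These bounds do not depend on how small $R$ is. We can therefore take $R$ to come from a heavily amplified protocol, whose error is small enough for a union bound over the whole ball. It follows that the fixed coordinates of a typical such rectangle form a certificate. The randomized lifting theorem then lets a decision tree find that certificate.

\paragraph{The proof of our main lemma.}
We move from $z'$ towards $z$ by alternating two steps. The first flips a $1/O(q)$ fraction of the bits that still differ. The protocol barely notices, so $F\ne o$ still holds on half of the current rectangle. The second passes to subrectangles on which $F\ne o$ holds almost always, at the price of fixing $O(q)$ coordinates on average. This alternation goes back to Gavinsky~\cite{Gav25}, and was carried out for rectangles in~\cite{GHRSSY26}. We need it to work between arbitrary strings, inside a given rectangle of arbitrarily small density, and with control over the total measure that survives. We achieve this with a potential function, based on the square root of the measure of a rectangle, that never increases when pseudorandomness is restored.

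\section{Preliminaries}

Logarithms are in base $2$, and $n\ge2$. The constant $c$ is taken to be sufficiently large. Protocols use public coins, and their output is determined by the coins and the transcript. We write $\Pi_r$ for the protocol $\Pi$ with coins~$r$. Error bounds always hold on every input. For a total function, error $1/3$ can be reduced to $\delta$ by $O(\log(1/\delta))$ repetitions and a plurality vote. For $z\in\B^n$ and $B\subseteq[n]$, the string $z\oplus B$ is obtained by flipping the bits in~$B$.

\paragraph{Search problems.}
A search problem $\cS$ assigns a non-empty set $\cS(z)$ of valid answers to each $z\in\B^n$. A partial Boolean function is the search problem in which both answers are valid outside the promise.

\subsection{Decision trees}

A \emph{certificate} for $z$ is a set $I\subseteq[n]$ together with an answer that is valid for every string that agrees with $z$ on~$I$. Its size is $|I|$. Every $z$ has a certificate of size at most $\rz(\cS)$, namely, the bits read in a run on $z$ that gives an answer. For a partial function $f$, the measure $C_1(f)$ is the least $K$ such that every $1$-input has a certificate of size at most~$K$.

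\subsection{Properties of discrepancy}

A standard sampling argument lets us replace small discrepancy by a spectral bound.

\begin{lemma}\label{lem:sample}
Suppose that $\Delta(g)\ge20$, and let $b=\lceil\Delta(g)\rceil$ and $m=2^b$. There are maps $\alpha,\beta:[m]\to\Lambda$ such that the matrix $H_{ij}=(-1)^{g(\alpha(i),\beta(j))}$ has spectral norm at most $m^{4/5}$.
\end{lemma}

\begin{proof}
Let $G=(-1)^g$. For fixed $u',v'$, the function $(u,v)\mapsto G(u,v')G(u',v)G(u',v')$ is constant on each part of a partition of $\Lambda\times\Lambda$ into at most four rectangles. Hence, for independent uniform $u,u',v,v'$,
\[
\E\bigl[G(u,v)G(u,v')G(u',v)G(u',v')\bigr]\le4\,\disc(g)\le8/m.
\]
Choose all the values of $\alpha$ and $\beta$ independently and uniformly. We have
\[
\|H\|^4\le\mathrm{tr}\bigl((HH^{\top})^2\bigr)=\sum_{i,i',j,j'}H_{ij}H_{ij'}H_{i'j}H_{i'j'}.
\]
At most $2m^3$ terms have $i=i'$ or $j=j'$, and every other term has expectation at most~$8/m$. So for some choice $\|H\|^4\le10m^3\le m^{16/5}$.
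\end{proof}

Replacing $g$ by $g(\alpha(\cdot),\beta(\cdot))$ can only decrease $\ps$ and $\npb$, and $b$ is within a factor of $2$ of the original $\Delta(g)$. \emph{From now on we therefore assume that $|\Lambda|=m=2^b$ with $b\ge c\log n$, and that the matrix $G=(-1)^g$ satisfies $\|G\|\le m^{4/5}$.} It suffices to prove all our bounds with $b$ in place of $\Delta(g)$. Note that the new inner function has discrepancy at most $\|G\|/m\le2^{-b/5}$.

\subsection{Cells}

Let $\nu$ be the uniform distribution on $\Lambda^n\times\Lambda^n$. For $z\in\B^n$, define the measure
\[
\mu_z(E)=2^n\cdot\nu\bigl(E\cap(g^n)^{-1}(z)\bigr).
\]

\begin{definition}
A \emph{cell} is a non-empty rectangle $R=X\times Y\subseteq\Lambda^n\times\Lambda^n$ together with a set $\fix(R)\subseteq[n]$ on which all $x\in X$ agree and all $y\in Y$ agree. We write $\free(R)=[n]\setminus\fix(R)$.
\begin{itemize}
\item The \emph{weight} of $R$ is $w(R)=2^{|\fix(R)|}\nu(R)$.
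\item A string $z$ is \emph{consistent} with $R$ if $z_i=g(x_i,y_i)$ for all $i\in\fix(R)$ and $(x,y)\in R$.
\item A cell $R'$ is a \emph{subcell} of $R$ if $R'\subseteq R$ and $\fix(R')\supseteq\fix(R)$. The elements of $\fix(R')\setminus\fix(R)$ are its \emph{new} coordinates.
\item $R$ is \emph{$\sigma$-sparse} if, for all $J\subseteq\free(R)$ and $v\in\Lambda^J$, at most an $m^{(\sigma-1)|J|}$ fraction of the $x\in X$ have $x_J=v$, and the same holds for~$Y$.
\end{itemize}
We denote by $\Rall$ the cell $\Lambda^n\times\Lambda^n$ with no fixed coordinates. It is $0$-sparse and has weight~$1$.
\end{definition}

Sparsity is the blockwise density condition of~\cite{GLMWZ16}, and the term is taken from~\cite{MM22}. If $z$ is not consistent with $R$, then $\mu_z(R)=0$. Otherwise we have the following standard estimate.

\begin{lemma}\label{lem:uniform}
If $R$ is $\frac1{16}$-sparse and $z$ is consistent with $R$, then $0.99\,w(R)\le\mu_z(R)\le1.01\,w(R)$.
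\end{lemma}

\begin{proof}
Let $(x,y)$ be uniform in $R$. For a non-empty $J\subseteq\free(R)$, let $p$ and $p'$ be the distributions of $x_J$ and $y_J$, viewed as vectors. Their squared Euclidean norms are at most $m^{-15|J|/16}$, so
\[
\Bigl|\E\prod_{i\in J}G(x_i,y_i)\Bigr|=\bigl|p^{\top}G^{\otimes|J|}p'\bigr|\le m^{4|J|/5}\,m^{-15|J|/16}\le m^{-|J|/10}.
\]
By Fourier inversion, $\Pr[g^n(x,y)=z]=2^{-|\free(R)|}(1+\eta)$, where $|\eta|\le(1+m^{-1/10})^n-1\le0.01$.
\end{proof}

\paragraph{Restoring sparsity.}
The following procedure splits a cell $R=X\times Y$ into $\sigma$-sparse subcells. It is a variant of the density-restoring partition of~\cite{GLMWZ16,GPW17} in which both sides are fixed on the same coordinates, as in~\cite{KMR17}.

If $R$ is $\sigma$-sparse, stop. If $X$ violates the sparsity condition, take the first violating pair $(J,v)$ in some fixed order, and let $X_v=\{x\in X:x_J=v\}$. Split $R$ into
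\begin{itemize}
\item the \emph{remainder} $(X\setminus X_v)\times Y$, with fixed set $\fix(R)$, and
\item the cells $R_u=X_v\times\{y\in Y:y_J=u\}$ for $u\in\Lambda^J$, with fixed set $\fix(R)\cup J$.
\end{itemize}
If only $Y$ violates the condition, do the same with the sides exchanged. Discard the empty parts and continue recursively on the others. A violating $J$ is non-empty, so each part is a smaller rectangle or has more fixed coordinates. Hence the procedure terminates.

We analyze it using the potential
\[
\Phi_\sigma(R)=\sqrt{\nu(R)}\cdot\left(\frac{m^{\sigma/2-1}}{2}\right)^{|\fix(R)|}.
\]

\begin{lemma}\label{lem:partition}
The cells $R'$ produced by the procedure satisfy $\sum_{R'}\Phi_\sigma(R')\le\Phi_\sigma(R)$.
\end{lemma}

\begin{proof}
It is enough to consider a single split. Let $p=|X_v|/|X|$, so that $p>m^{(\sigma-1)|J|}$. The remainder has potential $\sqrt{1-p}\,\Phi_\sigma(R)\le(1-p/2)\,\Phi_\sigma(R)$. By the Cauchy--Schwarz inequality, $\sum_u\sqrt{\nu(R_u)}\le m^{|J|/2}\sqrt{p\,\nu(R)}$. Therefore
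\[
\sum_u\Phi_\sigma(R_u)\le\sqrt p\cdot m^{(\sigma-1)|J|/2}\cdot2^{-|J|}\cdot\Phi_\sigma(R)\le\frac p2\,\Phi_\sigma(R).\qedhere
\]
\end{proof}

Let $\Pi$ be a deterministic protocol of cost $C$. The \emph{$\sigma$-refinement of $R$ by $\Pi$} is obtained by intersecting $R$ with each leaf of $\Pi$, keeping the fixed set, and applying the procedure to each non-empty intersection. This is a partition $\cP$ of $R$ into $\sigma$-sparse subcells, on each of which the output of $\Pi$ is constant. There are at most $2^C$ leaves, so the Cauchy--Schwarz inequality and Lemma~\ref{lem:partition} give
\begin{equation}\label{eq:refine}
\sum_{R'\in\cP}\Phi_\sigma(R')\le2^{C/2}\,\Phi_\sigma(R).
\end{equation}

A bound on the potential limits the number of new coordinates, provided that the original cell is sparse with some slack. The density of that cell plays no role.

\begin{lemma}\label{lem:tail}
Let $\sigma\ge1/256$, let $R$ be $(\sigma/4)$-sparse, and let $\cP$ be a family of subcells of $R$ with $\sum_{R'\in\cP}\Phi_\sigma(R')\le2^a\,\Phi_\sigma(R)$. For every real $k\ge0$, the cells of $\cP$ with at least $k$ new coordinates have total weight at most $2^{a-\sigma bk/8}\,w(R)$.
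\end{lemma}

\begin{proof}
Suppose that $R'$ has $j\ge k$ new coordinates. Both of its sides are constant on them, so the sparsity of $R$ gives $\sqrt{\nu(R')/\nu(R)}\le m^{(\sigma/4-1)j}$. Hence
\[
\frac{w(R')}{w(R)}=2^j\sqrt{\frac{\nu(R')}{\nu(R)}}\cdot\bigl(2m^{1-\sigma/2}\bigr)^j\,\frac{\Phi_\sigma(R')}{\Phi_\sigma(R)}\le\bigl(4m^{-\sigma/4}\bigr)^j\,\frac{\Phi_\sigma(R')}{\Phi_\sigma(R)}\le m^{-\sigma k/8}\,\frac{\Phi_\sigma(R')}{\Phi_\sigma(R)},
\]
where we used $m^{\sigma/8}\ge4$. Now sum over these cells.
\end{proof}

\subsection{Background from \cite{MM22}}

We use the following randomized simulation theorem of Manor and Meir, which extends that of~\cite{CFKMP21}. It is needed only to find certificates with a decision tree. The proof that they exist does not use it.

\begin{theorem}[{\cite[Section 5 of the full version]{MM22}}]\label{thm:sim}
Suppose that $\Delta(g)\ge1000\log n$, and let $\Pi$ be a protocol on $\Lambda^n\times\Lambda^n$ of cost $C$. There is a randomized decision tree of depth $O(C/\Delta(g)+1)$ whose output on each $z\in\B^n$ is within statistical distance $2^{-\Delta(g)/20}(1+C)$ of the transcript of $\Pi$ on a uniformly random input from the fiber of~$z$.
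\end{theorem}

\section{The main lemma}\label{sec:main}

Throughout this section, $A\subseteq\Lambda^n\times\Lambda^n$ is a set and $\Pi$ is a protocol of cost $C$ that decides membership in $A$ with error at most $1/100$. We use three levels of sparsity,
\[
\sigma_0=\frac1{256},\qquad\sigma_1=\frac1{64},\qquad\sigma_2=\frac1{16}.
\]
We also set
\[
k=\left\lceil\frac{64(C+20)}b\right\rceil,\qquad M=10k,\qquad L(T)=ne^{-T/M}+M+\frac{256(TC+4T+2)}b.
\]
With $q=1+C/b$, we have $M=O(q)$ and $L(T)=ne^{-T/M}+O(q(T+1))$.

\begin{lemma}[Main lemma]\label{lem:main}
Let $R$ be a $\sigma_0$-sparse cell, and let $z$ and $z'$ be consistent with~$R$. Suppose that $A$ contains the fiber of~$z'$. Then for every integer $T\ge0$,
\[
\sum_{B\subseteq[n],\ |B|\le L(T)}\mu_{z\oplus B}(A\cap R)\ \ge\ 4^{-T-1}\,w(R).
\]
\end{lemma}

If $Q$ is a $\sigma_2$-sparse cell and $u$ is consistent with it, then $\mu_u(Q)>0$, and we write
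\[
d_u(Q)=\frac{\mu_u(A\cap Q)}{\mu_u(Q)}.
\]
The main lemma follows from two propositions. The first changes $u$ at some cost in $d_u$, and the second recovers that cost.

\begin{proposition}\label{prop:shift}
Let $Q$ be a $\sigma_1$-sparse cell, and let $u$ be consistent with $Q$ and satisfy $d_u(Q)\ge0.9$. If $B_1,\ldots,B_M$ are disjoint subsets of $\free(Q)$, then $d_{u\oplus B_j}(Q)\ge1/2$ for some~$j$.
\end{proposition}

\begin{proposition}\label{prop:purify}
Let $Q$ be a $\sigma_1$-sparse cell, and let $u$ be consistent with $Q$ and satisfy $d_u(Q)\ge1/2$. There is a family of disjoint $\sigma_1$-sparse subcells $Q'$ of $Q$, each consistent with $u$ and satisfying $d_u(Q')\ge0.9$, such that
\[
\sum_{Q'}w(Q')\ge\frac{w(Q)}4\qquad\text{and}\qquad\sum_{Q'}\Phi_{\sigma_1}(Q')\le2^{C/2}\,\Phi_{\sigma_1}(Q).
\]
\end{proposition}

\begin{proof}[Proof of Lemma~\ref{lem:main} from Propositions~\ref{prop:shift} and~\ref{prop:purify}]
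For $t=0,\ldots,T$ we construct a family $\cF_t$ of disjoint $\sigma_1$-sparse subcells of~$R$. Each $Q\in\cF_t$ comes with a string $u(Q)$ that is consistent with it. Let
\[
D(Q)=\{i\in\free(Q):u(Q)_i\ne z_i\}.
\]
The families satisfy the following invariants.
\begin{enumerate}
\item Every $Q\in\cF_t$ has $d_{u(Q)}(Q)\ge0.9$ and $|D(Q)|\le n(1-1/M)^t+M$.
\item $\sum_{Q\in\cF_t}w(Q)\ge4^{-t}\,w(R)$.
\item $\sum_{Q\in\cF_t}\Phi_{\sigma_1}(Q)\le2^{tC/2}\,\Phi_{\sigma_1}(R)$.
\end{enumerate}
We start with $\cF_0=\{R\}$ and $u(R)=z'$, for which $d_{z'}(R)=1$.

To obtain $\cF_{t+1}$, we treat each $Q\in\cF_t$ separately. Partition $D(Q)$ into $M$ possibly empty sets $B_1,\ldots,B_M$, each of size at least $\lfloor|D(Q)|/M\rfloor$. By Proposition~\ref{prop:shift}, some string $u'=u(Q)\oplus B_j$ has $d_{u'}(Q)\ge1/2$. Replace $Q$ by the cells $Q'$ that Proposition~\ref{prop:purify} gives for $Q$ and $u'$, and set $u(Q')=u'$ for all of them. Since $D(Q')\subseteq D(Q)\setminus B_j$, we have
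\[
|D(Q')|\le(1-1/M)\,|D(Q)|+1\le n(1-1/M)^{t+1}+M.
\]
The remaining parts of the invariants follow directly from Proposition~\ref{prop:purify}.

Now let $k'=256(TC+4T+2)/b$. Recall that $R$ is $(\sigma_1/4)$-sparse. By the third invariant and Lemma~\ref{lem:tail}, the cells of $\cF_T$ with at least $k'$ new coordinates, relative to $R$, have total weight at most
\[
2^{TC/2-bk'/512}\,w(R)=\tfrac12\cdot4^{-T}\,w(R).
\]
The other cells therefore have total weight at least $\frac12\cdot4^{-T}w(R)$. Let $Q$ be one of them. Both $u(Q)$ and $z$ are consistent with $R$, so they can differ only on $D(Q)$ and on the new coordinates of~$Q$. Hence $u(Q)=z\oplus B$ for some $B$ with
\[
|B|\le ne^{-T/M}+M+k'=L(T).
\]
By Lemma~\ref{lem:uniform}, $\mu_{u(Q)}(A\cap Q)\ge0.9\cdot0.99\,w(Q)\ge w(Q)/2$. The cells are disjoint subsets of $R$, so summing over them proves the lemma.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:shift}}

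The idea is that a typical accepting cell fixes few new coordinates, so it misses most of the sets~$B_j$ and has nearly the same measure under $\mu_{u\oplus B_j}$ as under~$\mu_u$.

\begin{proof}
For each choice $r$ of the coins, let $\Acc_r$ be the set of inputs that $\Pi_r$ accepts, and let $\cP_r$ be the $\sigma_2$-refinement of $Q$ by~$\Pi_r$. Every input in $A$ is accepted with probability at least~$0.99$. By Lemma~\ref{lem:uniform},
\[
\E_r\bigl[\mu_u(Q\cap\Acc_r)\bigr]\ge0.99\,\mu_u(A\cap Q)\ge0.99\cdot0.9\cdot0.99\,w(Q)\ge0.88\,w(Q).
\]
Applying Lemma~\ref{lem:uniform} to the cells of $\cP_r$, we see that the accepting cells that are consistent with $u$ have expected total weight at least $0.87\,w(Q)$.

The cell $Q$ is $(\sigma_2/4)$-sparse. By~\eqref{eq:refine} and Lemma~\ref{lem:tail}, the cells of $\cP_r$ with at least $k$ new coordinates have total weight at most $2^{C/2-bk/128}\,w(Q)\le2^{-10}\,w(Q)$. Call a cell of $\cP_r$ \emph{useful} if it is accepting, is consistent with $u$, and has fewer than $k$ new coordinates. The useful cells have expected total weight at least $0.86\,w(Q)$.

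The fixed set of a useful cell meets fewer than $k=M/10$ of the sets~$B_j$. For every other $j$, the cell is consistent with $u\oplus B_j$. Hence, for a uniformly random $j\in[M]$,
\[
\E_j\,\E_r\bigl[\mu_{u\oplus B_j}(Q\cap\Acc_r)\bigr]\ge0.9\cdot0.99\cdot0.86\,w(Q)\ge0.76\,w(Q).
\]
Fix a $j$ that attains this bound, and let $u'=u\oplus B_j$. This string is consistent with~$Q$. Every input outside $A$ is accepted with probability at most $0.01$, so
\[
\mu_{u'}(A\cap Q)\ge0.76\,w(Q)-0.01\,\mu_{u'}(Q).
\]
Since $\mu_{u'}(Q)\le1.01\,w(Q)$, it follows that $d_{u'}(Q)\ge1/2$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:purify}}

Here we run the protocol with fresh coins and keep the accepting cells on which it is mostly correct.

\begin{proof}
Let $s=\mu_u(Q)$, and let $\Err_r$ be the set of inputs on which $\Pi_r$ errs. By averaging, there is an $r$ with $\mu_u(Q\cap\Err_r)\le0.01s$. Consider the $\sigma_1$-refinement of $Q$ by $\Pi_r$. We take the family of its accepting cells $Q'$ that are consistent with $u$ and satisfy $d_u(Q')\ge0.9$. The bound on the potential follows from~\eqref{eq:refine}.

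The accepting cells that are consistent with $u$ have total $\mu_u$-measure at least $0.5s-0.01s$. If such a cell has $d_u(Q')<0.9$, then more than a tenth of its measure lies in $\Err_r$. So the cells of this kind have total measure at most $0.1s$, and our family has measure at least~$0.39s$. By Lemma~\ref{lem:uniform}, its weight is at least $0.39\cdot0.99\,w(Q)/1.01\ge w(Q)/4$.
\end{proof}

\section{The pseudodeterministic lifting theorem}\label{sec:lifting}

In this section we prove Theorem~\ref{thm:main}. Let $F$ be a total function with $F(x,y)\in\cS(g^n(x,y))$ for all $x,y$ that has a protocol of cost $C=O(\ps(\cS\circ g^n))$ and error at most~$1/100$. Let $q=1+C/b$. We construct a zero-error decision tree for $\cS$ of depth $O(q^3\log^2n)$.

\paragraph{High-level idea of the proof.}
We amplify the protocol for $F$ and refine its leaves into sparse cells. By the main lemma, a cell whose fixed coordinates are not a certificate contains many errors on the fibers near~$z$. Such cells must therefore be rare. Alice and Bob can determine their cell with little extra communication, so a decision tree can sample that cell and then verify the certificate.

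\subsection{The construction of the decision tree}

\paragraph{Parameters.}
Let $M$ and $L(\cdot)$ be as in Section~\ref{sec:main}, and set
\[
T=\lceil M\ln n\rceil,\qquad L=L(T),\qquad\delta_0=\frac{4^{-T-1}(n+1)^{-L}}{100}.
\]
Then $T=O(q\log n)$, $L=O(q^2\log n)$ and $\log(1/\delta_0)=O(q^2\log^2n)$. Let $\Pi^*$ be a protocol for $F$ with error at most $\delta_0$ and cost $C^*=O(Cq^2\log^2n)$. Put
\[
K=\frac{1024(C^*+14)}b=O(q^3\log^2n).
\]
We may assume that $K\le n$, since otherwise the tree can read its entire input.

For each choice $r$ of the coins, let $\cP_r$ be the $\sigma_0$-refinement of $\Rall$ by~$\Pi^*_r$. For $R\in\cP_r$, let $o(R)$ be the output of $\Pi^*_r$ on~$R$.

\begin{definition}
A cell $R\in\cP_r$ is \emph{sound} if, for every $z'$ that is consistent with $R$, the function $F$ takes the value $o(R)$ somewhere on the fiber of~$z'$.
\end{definition}

If $R$ is sound, then $o(R)\in\cS(z')$ for every $z'$ that is consistent with~$R$.

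\paragraph{Locating the cell.}
We describe a deterministic protocol $\Pi'_r$ that finds the cell of $\cP_r$ containing the input. The players first run $\Pi^*_r$. They then follow the procedure for restoring sparsity in phases. At the start of each phase, both know the current cell $X\times Y$.

The sequence of splits that repeatedly passes to the remainder of $X$ depends only on $X$ and the fixed set, so both players know it. No pair $(J,v)$ occurs in it twice. Alice sends the first pair in this sequence with $x_J=v$, and Bob replies with~$y_J$. This determines the next cell and ends the phase.

If there is no such pair, Alice says so. Her side of the current remainder then satisfies the sparsity condition, and the players repeat the same step with their roles exchanged. If Bob has no pair either, the current remainder is $\sigma_0$-sparse and is the required cell.

A player whose set $J$ would bring the number of fixed coordinates to $K$ or more aborts the protocol instead of sending it. Thus $\Pi'_r$ finds the cell exactly when that cell has fewer than $K$ fixed coordinates.

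A phase that fixes $J$ costs $O(|J|(b+\log n))=O(|J|b)$ bits, and the last phase costs $O(1)$ bits. So the cost of $\Pi'_r$ is $C^*+O(Kb+1)=O(Kb)$.

\paragraph{The algorithm of the tree.}
On input $z$, the tree performs the following steps.
\begin{enumerate}
\item Sample the coins $r$.
\item Sample a transcript of $\Pi'_r$ using the tree of Theorem~\ref{thm:sim}.
\item If the transcript does not name a sound cell $R\in\cP_r$ with fewer than $K$ fixed coordinates, give up. This test needs no queries.
\item Query $z$ on $\fix(R)$. If $z$ is consistent with $R$, output $o(R)$. Otherwise, give up.
\end{enumerate}

\subsection{Correctness of the decision tree}

By the definition of soundness, every answer that the tree gives is valid. It remains to show that it rarely gives up. We state the key estimate for a general error parameter, since we use it again in Section~\ref{sec:npbpp}.

\begin{proposition}\label{prop:sound}
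Let $F$ be any total function that has a protocol of cost $C$ and error at most~$1/100$, and let $T,L,\delta_0$ be as above. Let $\Pi^*$ be a protocol for $F$ with error at most~$\delta$, and define $\cP_r$ and soundness from it as above. For every $z$, the unsound cells of $\cP_r$ that are consistent with $z$ have expected total weight at most $0.0101\,\delta/\delta_0$.
\end{proposition}

\begin{proof}
Let $\Err_r$ be the set of inputs on which $\Pi^*_r$ differs from~$F$. Let $R\in\cP_r$ be an unsound cell that is consistent with $z$, and let
\[
A=\{(x,y):F(x,y)\ne o(R)\}.
\]
Membership in $A$ can be decided with cost $C$ and error at most~$1/100$. Since $R$ is unsound, $A$ contains the fiber of some $z'$ that is consistent with~$R$. Moreover, $A\cap R=\Err_r\cap R$. The main lemma therefore gives
\[
w(R)\le4^{T+1}\sum_{|B|\le L}\mu_{z\oplus B}(\Err_r\cap R).
\]
The cells of $\cP_r$ are disjoint, so the total weight of all such cells is at most $4^{T+1}\sum_{|B|\le L}\mu_{z\oplus B}(\Err_r)$.

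The sets $B$ in this sum do not depend on $r$, and there are at most $(n+1)^L$ of them. For each one,
\[
\E_r\bigl[\mu_{z\oplus B}(\Err_r)\bigr]\le\delta\,\mu_{z\oplus B}(\Rall)\le1.01\,\delta.
\]
So the expected total weight is at most $1.01\cdot4^{T+1}(n+1)^L\,\delta=0.0101\,\delta/\delta_0$.
\end{proof}

Fix $z$, and choose $r$ and a uniformly random input from the fiber of~$z$. The cell of $\cP_r$ that contains this input is consistent with~$z$. By Proposition~\ref{prop:sound}, the unsound cells that are consistent with $z$ have expected total weight at most $0.0101$. By~\eqref{eq:refine} and Lemma~\ref{lem:tail}, the cells with at least $K$ fixed coordinates have total weight at most
\[
2^{C^*/2-bK/2048}=2^{-7}.
\]
By Lemma~\ref{lem:uniform}, the probability that the input lies in a cell of either kind is at most
\[
\frac{1.01\,(0.0101+2^{-7})}{0.99}\le0.02.
\]
Thus the tree would answer with probability at least $0.98$ if it were given a true transcript of~$\Pi'_r$.

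Our inner function has $\Delta(g)\ge b/5\ge1000\log n$, so Theorem~\ref{thm:sim} applies. The cost of $\Pi'_r$ is $O(nb)$, so the sampled transcript is within distance $2^{-b/100}\cdot O(nb)$ of a true one. This is at most $0.01$ when $c$ is large enough. Hence the tree answers with probability at least $0.97$ on every input.

\subsection{Query complexity of the decision tree}

The second step makes $O(Kb/(b/5)+1)=O(K+1)$ queries, and the fourth makes fewer than~$K$. The total is $O(q^3\log^2n)$. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{The lifting theorem for $\mathsf{NP}^{\mathsf{BPP}}$}\label{sec:npbpp}

In this section we prove Theorem~\ref{thm:npbpp}. The argument is that of Section~\ref{sec:lifting}, with a smaller error to pay for the guess of the witness.

\begin{proof}[Proof of Theorem~\ref{thm:npbpp}]
Let $N=\npb(f\circ g^n)$ and $q=1+N/b$, and let $z$ be a $1$-input of~$f$. The fiber of $z$ is covered by at most $2^N$ sets as in the definition of~$\npb$. So one of them, $V$, satisfies $\mu_z(V)\ge0.99\cdot2^{-N}$.

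Let $F$ be the indicator function of~$V$. It has a protocol of cost $C=O(N)$ and error at most $1/100$. Define $T,L,\delta_0$ as in Section~\ref{sec:lifting}. Let $\Pi^*$ be a protocol for $F$ with error at most $\delta=2^{-N}\delta_0$ and cost
\[
C^*=O\bigl(N(N+q^2\log^2n)\bigr).
\]
Define $\cP_r$ from $\Pi^*$ as before, and put $K=1024(C^*+2N+14)/b$. We have three estimates.
\begin{itemize}
\item By Lemma~\ref{lem:uniform}, the accepting cells that are consistent with $z$ have expected total weight at least $(1-\delta)\,\mu_z(V)/1.01\ge0.9\cdot2^{-N}$.
\item By Proposition~\ref{prop:sound}, the unsound cells among them have expected total weight at most $0.0101\cdot2^{-N}$.
\item By~\eqref{eq:refine} and Lemma~\ref{lem:tail}, the cells with at least $K$ fixed coordinates have total weight at most $2^{-N-7}$.
\end{itemize}
Hence, for some $r$, there is a sound accepting cell $R\in\cP_r$ that is consistent with $z$ and has fewer than $K$ fixed coordinates.

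By soundness, $V$ meets the fiber of every string that agrees with $z$ on $\fix(R)$. Since $V$ contains no $0$-input of $f\circ g^n$, none of these strings is a $0$-input of~$f$. So $\fix(R)$ is a certificate for~$z$. Finally, $N\le qb$ gives $K=O(q^2b+q^3\log^2n)$.
\end{proof}

\section{Deterministic decision trees and gap majority}

In this section we prove Corollary~\ref{cor:classes}. By Theorem~\ref{thm:main}, every input of $\cS$ has a certificate of size at most some integer $K=O(q^3\log^2n)$.

\paragraph{Symmetric problems.}
We show that $\ddt(\cS)\le2K$. We may assume that $2K\le n$. Query any $2K$ bits, and suppose that $i$ of them are ones and $j$ are zeros. The weight of the input then lies in $[i,n-j]$. Assume that $i\ge K$; the case $j\ge K$ is symmetric.

Consider a string of weight $n-j$. Its certificate contains $i'\le K\le i$ ones and $j'\le j$ zeros. The answer of this certificate is valid for every weight in $[i',n-j']$. This interval contains $[i,n-j]$, so the tree can output that answer.

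\paragraph{Partial functions with few zero-inputs.}
We use the halving method of exact learning (see, e.g.,~\cite{Heg95}). Let $Z$ be the set of zero-inputs that agree with the queries made so far. If $Z$ is empty, output~$1$. Otherwise, let $z^*$ be the coordinate-wise majority of $Z$, and query the coordinates of a certificate for $z^*$ of size at most~$K$. If the input agrees with $z^*$ on all of them, output the answer of the certificate. If it does not, then $Z$ loses at least half of its elements, and we repeat. There are at most $\log(2s)$ rounds, so $\ddt(\cS)\le K\log(2s)$.

\paragraph{Gap majority.}
Let $F$ be a total function that solves $\mathrm{GapMaj}\circ g^n$ and has a protocol of cost $C=O(\ps(\mathrm{GapMaj}\circ g^n))$ and error at most $1/100$. The set $A=F^{-1}(0)$ contains the fiber of~$0^n$. Apply the main lemma with $R=\Rall$, $z'=0^n$, $z=1^n$ and $T=2M$. It shows that $A$ meets the fiber of $1^n\oplus B$ for some $B$ with
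\[
|B|\le L(2M)=ne^{-2}+O(q^2).
\]
The string $1^n\oplus B$ cannot be a $1$-input, so $|B|>n/3$. Since $e^{-2}<1/3$, we conclude that $q=\Omega(\sqrt n)$.\qed

\begin{thebibliography}{GHR$^+$26}

\bibitem[ABB$^+$17]{ABBLSS17}
A.~Ambainis, K.~Balodis, A.~Belovs, T.~Lee, M.~Santha, and J.~Smotrovs.
Separations in query complexity based on pointer functions.
\emph{Journal of the ACM}, 64(5), 2017.

\bibitem[BHH$^+$25]{BHHLT25}
A.~Blondal, H.~Hatami, P.~Hatami, C.~Lalov, and S.~Tretiak.
Borsuk--Ulam and replicable learning of large-margin halfspaces.
Preprint, 2025.

\bibitem[CFK$^+$21]{CFKMP21}
A.~Chattopadhyay, Y.~Filmus, S.~Koroth, O.~Meir, and T.~Pitassi.
Query-to-communication lifting using low-discrepancy gadgets.
\emph{SIAM Journal on Computing}, 50(1), 2021.

\bibitem[Gav25]{Gav25}
D.~Gavinsky.
Unambiguous parity-query complexity.
2025. arXiv:2401.11274.

\bibitem[GG11]{GG11}
E.~Gat and S.~Goldwasser.
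Probabilistic search algorithms with unique answers and their cryptographic applications.
ECCC TR11-136, 2011.

\bibitem[GGR13]{GGR13}
O.~Goldreich, S.~Goldwasser, and D.~Ron.
On the possibilities and limitations of pseudodeterministic algorithms.
In \emph{ITCS}, 2013.

\bibitem[GHR$^+$26]{GHRSSY26}
M.~G\"o\"os, N.~Harms, A.~Riazanov, A.~Sofronova, D.~Sokolov, and W.~Yuan.
Pseudodeterministic communication complexity.
In \emph{STOC}, 2026. arXiv:2511.04794.

\bibitem[GIPS21]{GIPS21}
S.~Goldwasser, R.~Impagliazzo, T.~Pitassi, and R.~Santhanam.
On the pseudo-deterministic query complexity of NP search problems.
In \emph{CCC}, 2021.

\bibitem[GLM$^+$16]{GLMWZ16}
M.~G\"o\"os, S.~Lovett, R.~Meka, T.~Watson, and D.~Zuckerman.
Rectangles are nonnegative juntas.
\emph{SIAM Journal on Computing}, 45(5), 2016.

\bibitem[GPW17]{GPW17}
M.~G\"o\"os, T.~Pitassi, and T.~Watson.
Query-to-communication lifting for BPP.
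In \emph{FOCS}, 2017.

\bibitem[Heg95]{Heg95}
T.~Heged\H{u}s.
Generalized teaching dimensions and the query complexity of learning.
In \emph{COLT}, 1995.

\bibitem[HN12]{HN12}
T.~Huynh and J.~Nordstr\"om.
On the virtue of succinct proofs: amplifying communication complexity hardness to time-space trade-offs in proof complexity.
In \emph{STOC}, 2012.

\bibitem[KMR17]{KMR17}
P.~Kothari, R.~Meka, and P.~Raghavendra.
Approximating rectangles by juntas and weakly-exponential lower bounds for LP relaxations of CSPs.
In \emph{STOC}, 2017.

\bibitem[Mid05]{Mid05}
G.~Midrij\=anis.
On randomized and quantum query complexities.
arXiv:quant-ph/0501142, 2005.

\bibitem[MM22]{MM22}
Y.~Manor and O.~Meir.
Lifting with inner functions of polynomial discrepancy.
In \emph{APPROX/RANDOM}, 2022. Full version on arXiv, 2024.

\bibitem[Nis91]{Nis91}
N.~Nisan.
CREW PRAMs and decision trees.
\emph{SIAM Journal on Computing}, 20(6), 1991.

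\bibitem[RM99]{RM99}
R.~Raz and P.~McKenzie.
Separation of the monotone NC hierarchy.
\emph{Combinatorica}, 19(3), 1999.

\bibitem[Wat26]{Wat26}
T.~Watson.
Pseudodeterminism and $\mathsf{MA}\ne\mathsf{NP}^{\mathsf{BPP}}$ in communication complexity.
arXiv:2608.26425, 2026.

\end{thebibliography}

\end{document}
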